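\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The backward behavior of the Ricci flow on Lie groups]
{The backward behavior of the Ricci flow on Lie groups of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

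\begin{abstract}
We determine how a generic left-invariant Ricci flow originates, on every Lie group. Unless all left-invariant metrics have constant curvature, it emerges at a finite time from the product of the three-dimensional Heisenberg soliton with a flat factor. If the Lie algebra is generated by two elements, the rescaled distances converge to a sub-Riemannian distance of rank two, and every left-invariant distance of this kind occurs. The exceptional initial metrics form a closed set of Hausdorff codimension at least one. For unimodular groups of dimension three, the generic convergence is due to Cao, Guckenheimer and Saloff-Coste.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homogeneous Ricci flows in the backward direction}

Let $G$ be a connected Lie group of dimension $n\ge 3$ with Lie algebra $\g$, and let $M=\Gamma\backslash G$ with $\Gamma$ discrete. The left-invariant metrics on $G$ descend to $M$. They form an open cone $\cM$ of dimension $m=n(n+1)/2$, on which Hamilton's Ricci flow \cite{Ham}
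\begin{equation}\label{RF}
\frac{\partial g}{\partial t}=-2Rc,\qquad g(0)=g_0,
\end{equation}
is an ODE. We denote by $(-T_b,T_f)$ the maximal interval of existence and by $d(t)$ the distance of $g(t)$ on $M$.

The forward behavior was found by Isenberg and Jackson \cite{IJ} in dimension three. In all dimensions it is modelled on solitons, by the work of B\"ohm \cite{Bo} and of B\"ohm and Lafuente \cite{BL}. There is also a general theory of ancient solutions, that is, of the case $T_b=\infty$; see \cite{BLS,KP}.

Much less is known when $T_b<\infty$. For unimodular groups of dimension three, Cao and Saloff-Coste \cite{CS} and Cao, Guckenheimer and Saloff-Coste \cite{CGS} proved that a generic non-flat solution has $T_b<\infty$ and that a multiple of $d(t)$ tends to a sub-Riemannian distance as $t\to-T_b$. Phase portraits for these groups are given by Glickenstein and Payne \cite{GP}. Bell \cite{Bell} found similar behavior in a class by class study of the four-dimensional geometries with compact quotients. The three-dimensional proofs rely on Milnor frames \cite{Mil}, which diagonalize the flow and have no analogue on a general group.

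We remove the restrictions on the dimension and on the group. Call $\g$ \emph{special} if every $2$-plane in $\g$ is a subalgebra. Then $[X,Y]=\lambda(X)Y-\lambda(Y)X$ for a linear form $\lambda$, every left-invariant metric has constant curvature \cite[Example 1.7]{Mil}, and the flow only changes the scale. Otherwise $\g$ has \emph{admissible} bases. By this we mean bases $X=(X_1,\dots,X_n)$ whose dual basis $(\theta_i)$ satisfies $\theta_n([X_1,X_2])=1/\sqrt3$. For such a basis, set
\begin{equation}\label{model}
g_X(\tau)=\tau^{1/3}(\theta_1^2+\theta_2^2)+\sum_{2<i<n}\theta_i^2+\tau^{-1/3}\theta_n^2 .
\end{equation}
Let $d_X:M\times M\to[0,\infty]$ be the sub-Riemannian distance with orthonormal frame $X_1,X_2$. Relations such as $g=(1+O(\epsilon))g'$ are two-sided inequalities between quadratic forms.

\begin{theorem}\label{main}
Assume that $\g$ is not special. There is an open set $\cU\subset\cM$, whose complement has Hausdorff dimension at most $m-1$, such that $T_b<\infty$ for every $g_0\in\cU$ and the following hold as $\tau=t+T_b$ tends to $0$.
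\begin{enumerate}
\item For some admissible basis $X$, $g(t)=(1+O(\tau^{1/6}))\,g_X(\tau)$.
\item For every $p\in M$, $(M,\tau^{-1}g(t),p)$ converges in the pointed smooth topology to $\mathbb H_3\times\R^{n-3}$, where the Heisenberg group $\mathbb H_3$ has its left-invariant metric of scalar curvature $-1/6$.
\item $\tau^{-1/6}d(t)$ converges pointwise to $d_X$. If $X_1,X_2$ generate $\g$, then $d_X$ is finite and the convergence is uniform on compact sets. If they do not, no multiple $r(t)d(t)$ converges pointwise to a finite distance on $M$.
\end{enumerate}
If $\g$ is generated by two elements, then $X_1,X_2$ generate $\g$ for all $g_0$ outside a closed subset of $\cM$ of Hausdorff dimension at most $m-1$.

Conversely, every admissible basis occurs in {\em(1)}, for exactly one solution up to translation in time. In particular, every left-invariant sub-Riemannian distance of rank two is a backward limit.
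\end{theorem}

The set $\cU$ is dense and has full measure. The bound $m-1$ is attained on $\mathrm{SL}(2,\R)$, by \cite[Theorem 2.3]{CGS}. Every semisimple Lie algebra is generated by two elements \cite{Ku}, and so is every non-special Lie algebra of dimension three, unimodular or not. When $X_1,X_2$ generate $\g$, the tangent cone of $(M,d_X)$ is the Carnot group associated with the filtration of $\g$ by the length of brackets in $X_1,X_2$ \cite{Mit}. It is $\mathbb H_3$ for $n=3$, which recovers the Ricci flow part of \cite[Theorem 1.1]{CGS}, and it is the Engel group for $n=4$. We do not classify the exceptional solutions, which include all ancient ones. For the cross curvature flow, see Remark \ref{xcf}.

Section \ref{local} constructs the solutions in (1) and shows that they capture all metrics whose structure constants are close to those of $\mathbb H_3\times\R^{n-3}$. The main point, proved in Section \ref{global}, is that almost every backward solution gets that close. The backward flow expands volume in the symmetric space $\cM$. Away from the Heisenberg structure constants, it does so at a larger exponential rate than the growth rate of the region that it can reach. This argument is in the spirit of Rantzer's divergence criterion \cite{Ra}.

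\subsection{Invariant metrics and structure constants}

We use Lauret's method of varying the bracket \cite{La}. Let $V=\Lambda^2(\R^n)^*\otimes\R^n$. For $\mu\in V$, write $\mu_{ij}^k=\la\mu(e_i,e_j),e_k\ra$ and $|\mu|^2=\sum_{i,j,k}(\mu_{ij}^k)^2$. The group $\mathrm{GL}(n,\R)$ and its Lie algebra act by
$$h\cdot\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot),\qquad
\pi(S)\mu=S\mu(\cdot,\cdot)-\mu(S\cdot,\cdot)-\mu(\cdot,S\cdot),$$
and $\pi(S^T)=\pi(S)^T$. Matrices carry the product $\la S,S'\ra=\tr S^TS'$.

Identify $\g$ with $(\R^n,\mu_\g)$. The metric $g_h=\la h\cdot,h\cdot\ra$ has structure constants $\mu=h\cdot\mu_\g$ in an orthonormal frame, so that $\mathrm O(n)$-invariant functions of $\mu$ are functions on $\cM$. Define $B_\mu$ and $H_\mu$ by $\la B_\mu y,y'\ra=\tr(\ad_\mu y\,\ad_\mu y')$ and $\la H_\mu,y\ra=\tr\ad_\mu y$, and put
$$f(\mu)=\tfrac14|\mu|^2+\tfrac12\tr B_\mu .$$
Since $B_{h\cdot\mu}=(h^{-1})^TB_\mu h^{-1}$, we have, for symmetric $S$,
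\begin{align}
\tfrac{d}{ds}\big|_{0}f(e^{sS}\cdot\mu)&=\tfrac12\la\pi(S)\mu,\mu\ra-\la B_\mu,S\ra=:2\la R_\mu,S\ra,\label{first}\\
\tfrac{d^2}{ds^2}\big|_{0}f(e^{sS}\cdot\mu)&=|\pi(S)\mu|^2+2\la B_\mu,S^2\ra .\label{second}
\end{align}
The symmetric matrix $R_\mu$ defined by (\ref{first}) is Heber's modified Ricci operator \cite{He}. It satisfies $\tr R_\mu=-f(\mu)$. The Ricci operator is
\begin{equation}\label{ric}
\Ric_\mu=R_\mu-\Sym(\ad_\mu H_\mu),
\end{equation}
where $\Sym$ denotes the symmetric part \cite[7.38]{Be}. We use (\ref{ric}) as a definition when $\mu$ does not satisfy the Jacobi identity.

\subsection{Normalizations}\label{norm}

In Theorem \ref{main} the volume element behaves like $\tau^{1/6}$. The volume-normalized flow is therefore $\psi g$, in the time $\int\psi\,dt$, with $\psi\sim c\,\tau^{-1/(3n)}$. So it also has finite backward time and has the same rescaled limits.

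For the proofs we need two other changes. First, replace $\Ric$ by $R$ in (\ref{RF}). If $g^*(t)$ solves the resulting equation and $\alpha'=\ad(H_{g^*})\alpha$, $\alpha(0)=I$, then the $\alpha(t)$ are automorphisms and $\alpha(t)^*g^*(t)$ solves (\ref{RF}). This can be reversed, so the two flows have the same interval of existence and the same structure constants in suitable orthonormal frames (see also \cite{BL}).

Second, we reverse time and divide the speed by $|\mu|^2$. With $u=\mu/|\mu|$, this gives
\begin{equation}\label{flow}
\frac{dh}{d\sigma}=R_uh,\qquad \frac{du}{d\sigma}=\pi(R_u)u-a(u)u,
\end{equation}
where $a(u)=\la\pi(R_u)u,u\ra=\frac{d}{d\sigma}\log|\mu|$. The first equation defines a complete vector field $Y$ on $\cM$. The second defines a flow on the compact set $\cL$ of all Lie brackets of norm one.

Two $\mathrm O(n)$-orbits in $\cL$ play a particular role. Let $\nu_0$ be the bracket whose only nonzero product is $\nu_0(e_1,e_2)=e_n/\sqrt3$, and let $\cH$ be the orbit of $\nu_0/|\nu_0|$. Let $\cK$ be the orbit of the normalization of the hyperbolic bracket $[e_n,e_i]=e_i$, $i<n$.

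\section{The Ricci flow near the Heisenberg geometry}\label{local}

\subsection{The ODE system}

Let $J=\diag(J_i)=\diag(-1,-1,0,\dots,0,1)$ and $x=\tau^{1/6}$. Let $X$ be an admissible basis with structure constants $c_{ij}^k$. The frame $E_i=x^{J_i}X_i$ is orthonormal for $g_X(\tau)$. Its structure constants are $x^{-3}\nu(x)$, where
$$\nu_{ij}^k(x)=x^{w_{ij}^k}c_{ij}^k,\qquad w_{ij}^k=3+J_i+J_j-J_k .$$
For $i<j$ we have $w_{ij}^k\ge1$, except that $w_{12}^n=0$. Hence $\nu(x)$ lies in the affine hyperplane $\mathcal A=\{\nu\in V:\nu_{12}^n=1/\sqrt3\}$, and $\nu(x)=\nu_0+O(x)$. Contractions of this kind are used in \cite{Mil,La03}.

Describe a family of metrics $g(\tau)$ by the matrix $P_{ij}=g(E_i,E_j)$, and put $Rc(P,\nu)=P^{1/2}\Ric_{P^{1/2}\cdot\nu}P^{1/2}$. In the time $s=\log x$, the Ricci flow is the autonomous system
\begin{equation}\label{sys}
\frac{d\nu_{ij}^k}{ds}=w_{ij}^k\nu_{ij}^k,\qquad
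\frac{dP}{ds}=JP+PJ-12\,Rc(P,\nu),
\end{equation}
which we consider for all $\nu\in\mathcal A$.

\subsection{Asymptotic results}

\begin{prop}\label{exist}
For each admissible basis $X$, there is exactly one maximal solution $g^X(\tau)$ of the Ricci flow in $\cM$ such that $g^X(\tau)=(1+O(\tau^{1/6}))g_X(\tau)$ as $\tau\downarrow0$. It depends smoothly on $(X,\tau)$. Let $\cU$ be the set of all the metrics $g^X(\tau)$. There is $\epsilon_0>0$ such that $\cU$ contains every metric with $\dist(u,\cH)<\epsilon_0$.
\end{prop}

\begin{proof}
For the bracket $\nu_0$ and any metric, $B$ and $H$ vanish, so that $Rc(y,y)=-\frac12\sum|[y,v_i]|^2+\frac14\sum\la[v_i,v_j],y\ra^2$ in an orthonormal basis $(v_i)$. If $Q$ is the upper left $2\times2$ block of $P^{-1}$, this reads
$$6\,Rc(P,\nu_0)=-P_{nn}\,(\operatorname{adj}Q\oplus0)+(\det Q)\,(Pe_n)(Pe_n)^T .$$
Thus $(\nu_0,I)$ is an equilibrium of (\ref{sys}). The Jacobian there is block triangular. The $\nu$-block has eigenvalues $w_{ij}^k\ge1$. By the last formula, the $P$-block is
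$$(p_{ij})\longmapsto\big(-|J_i-J_j|\,p_{ij}\big)-2\tr(Jp)\,J,$$
and its eigenvalues belong to $\{0,-1,-2,-6\}$.

By the strong unstable manifold theorem \cite{HPS}, there is a smooth graph $P=\Phi(\nu)$ over a ball around $\nu_0$ in $\mathcal A$, with $\Phi(\nu_0)=I$, which is invariant as $s$ decreases. Moreover, a solution equals $(\nu_0,I)+O(e^s)$ as $s\to-\infty$ if and only if it lies on this graph for $s$ near $-\infty$. So $P=\Phi(\nu(x))$ gives existence, uniqueness and smooth dependence.

For the last assertion, consider
$$\Theta(\lambda,k,\nu)=\lambda\,\big(k\Phi(\nu)^{1/2}\big)\cdot\nu,\qquad\lambda>0,\quad k\in\mathrm O(n),$$
with $\nu$ in the above ball. Lower triangular matrices preserve the line $\R\nu_0$, whence $\pi(\mathfrak{gl}_n)\nu_0=\R\nu_0+\pi(\mathfrak{so}_n)\nu_0$. The image of $d\Theta$ at $(1,I,\nu_0)$ contains this space. Modulo this space, it also contains every vector tangent to $\mathcal A$. So $d\Theta$ is onto, and the image of $\Theta$, which is an $\mathrm O(n)$-invariant cone, is a neighborhood of $\cH$.

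Suppose that the structure constants of $g$ lie in this image. Then $\g$ has a basis $(E_i)$ with Gram matrix $\Phi(\nu)$ and structure constants $\lambda\nu$. Put $x=\lambda^{-1/3}$ and $X_i=x^{-J_i}E_i$. The basis $X$ is admissible, $\nu(x)=\nu$, and $g=g^X(x^6)$.
\end{proof}

\begin{prop}\label{param}
The set $\cU$ is open. If $\g$ is generated by two elements, the metrics $g^X(\tau)$ for which $X_1,X_2$ do not generate $\g$ form a relatively closed subset of $\cU$ of Hausdorff dimension at most $m-1$.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the set of quadruples $(\Pi,W,q,q')$, where $\Pi\subset\g$ is a plane, $W\supset\Pi$ is a hyperplane not containing $[\Pi,\Pi]$, and $q,q'$ are inner products on $\Pi$ and $W/\Pi$. It is a manifold of dimension
$$2(n-2)+(n-3)+3+\tfrac12(n-3)(n-2)=m-1 .$$
An admissible basis determines the quadruple for which $X_1,X_2$ is an orthonormal basis of $\Pi$ and $X_3,\dots,X_{n-1}$ is one of $W/\Pi$. This map is onto and has smooth local sections.

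Two admissible bases with the same quadruple differ by a block triangular matrix with orthogonal diagonal blocks; the last block is $\pm1$ by admissibility. Their models (\ref{model}) then agree up to a factor $1+O(x)$, so they give the same solution. Conversely, the solution determines the quadruple. Indeed, as $\tau\to0$, $\Pi$ consists of the vectors whose length tends to $0$ and $W$ of those whose length stays bounded, while $q=\lim\tau^{-1/3}g|_\Pi$ and $q'$ is induced by $\lim g|_W$. Finally, $\tau$ is the backward existence time of the metric $g^X(\tau)$.

We obtain a smooth bijection from an open subset of $\mathcal X\times(0,\infty)$ onto $\cU$. By invariance of domain, $\cU$ is open and this map is a homeomorphism. The planes which do not generate $\g$ form a real algebraic subset of the Grassmannian. If this subset is proper, it has positive codimension, and so does its preimage under the submersion $(\Pi,W,q,q',\tau)\mapsto\Pi$. Smooth maps do not increase Hausdorff dimension.
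\end{proof}

\subsection{The Riemannian and sub-Riemannian limits}

We prove parts (2) and (3) of Theorem \ref{main} for the solution $g^X$.

The frame $(x^3E_i)$ has structure constants $\nu(x)\to\nu_0$, and its Gram matrix for $\tau^{-1}g^X$ is $P\to I$. On any fixed ball of $\R^n$, the map $y\mapsto p\exp(\sum y_ix^{3+J_i}X_i)$ is an embedding into $M$ for small $x$. Its differential, read in the frame $(x^3E_i)$, is $\sum_{k\ge0}(-\ad_{\nu(x)}y)^k/(k+1)!$. So the pull-back of $\tau^{-1}g^X$ converges smoothly to the left-invariant metric of the simply connected group of $\nu_0$, written in exponential coordinates. This proves (2).

For (3), we may replace $\tau^{-1/6}d(t)$ by the distance $d_\tau$ of $\tau^{-1/3}g_X(\tau)$. These distances increase as $\tau\downarrow0$, and $d_\tau\le d_X$. Suppose that $d_\tau(p,p')\le l<\infty$ for all $\tau\le1$, and take minimizing geodesics parametrized by $[0,1]$. The components of their velocities along $X_1,X_2$ have norm at most $l$, and the other components tend uniformly to $0$. A subsequence converges uniformly, with velocities converging weakly in $L^2$, to a horizontal path of length at most $l$. Hence $d_\tau\uparrow d_X$.

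If $X_1,X_2$ generate $\g$, then $d_X$ is finite and continuous by Chow's theorem, and Dini's theorem gives uniform convergence on compact sets. Otherwise there are points with $0<d_X(p,p')<\infty=d_X(p,p'')$. Then $d(t)(p,p'')/d(t)(p,p')\to\infty$, and no rescaling converges to a finite distance.

All of Theorem \ref{main} is now proved, except for the bound on $\cM\setminus\cU$.

\section{The global behavior of the backward flow}\label{global}

\subsection{The ODE system}

We now study (\ref{flow}), for $\g$ not special. Give $\cM$ the symmetric metric for which $s\mapsto g_{e^{sS}h}$ is a geodesic of speed $|S|$ whenever $S$ is symmetric. By (\ref{first}), $Y=\nabla f/(2|\mu|^2)$. Therefore
\begin{equation}\label{div}
\operatorname{div}Y=\tfrac12\Delta f(u)-2a(u),
\end{equation}
where $\Delta f$ is the trace of the quadratic form (\ref{second}) in $S$.

For a symmetric matrix $S$ with eigenvalues $s_i$, let $N(S)=\sum_{i<j}|s_i-s_j|$. This is the exponential growth rate of the volume of $\cM$ in the direction $S$. We will compare it with (\ref{div}) by means of the continuous function
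$$D(u)=\tfrac12\Delta f(u)-2a(u)-N(R_u),\qquad u\in\cL .$$

\subsection{Asymptotic results}

Call $u\in\cL$ \emph{recurrent} if it is a limit point of its own orbit both as $\sigma\to\infty$ and as $\sigma\to-\infty$.

\begin{prop}\label{rec}
Every recurrent $u\in\cL$ is an equilibrium. If moreover $f(u)>0$, then $u$ has a symmetric derivation $A\ge0$ such that
\begin{equation}\label{sol}
R_u=\frac{f(u)}{z}(A-I),\qquad z=|A-I|^2>0 .
\end{equation}
\end{prop}

\begin{prop}\label{pos}
$D(u)>0$ at every equilibrium $u\in\cL\setminus(\cH\cup\cK)$.
\end{prop}

\begin{theorem}\label{vol}
Let $\mathcal C\subset\cM$ be compact and $\epsilon>0$. There are $C,\delta>0$ such that, for all $\sigma\ge0$, the set
$$\mathcal C_\sigma=\{g\in\mathcal C:\dist(u(s),\cH)\ge\epsilon\ \text{ for }0\le s\le\sigma\}$$
has volume at most $Ce^{-\delta\sigma}$.
\end{theorem}

\begin{theorem}\label{dim}
The set $\cM\setminus\cU$ has Hausdorff dimension at most $m-1$.
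\end{theorem}

The set $\cU$ is a union of maximal solutions. So, by Proposition \ref{exist} and Section \ref{norm}, the orbit $u(\sigma)$ of a metric outside $\cU$ stays at distance at least $\epsilon_0$ from $\cH$. Theorem \ref{vol} thus shows that $\cU$ has full measure, and Theorem \ref{dim} completes the proof of Theorem \ref{main}. The four statements are proved in turn below.

\subsection{Recurrent orbits}

To prove Proposition \ref{rec}, we distinguish cases according to the sign of $f(u)$. In this subsection, metrics are taken on the Lie algebra $(\R^n,u)$, and $h(0)=I$. By (\ref{first}),
\begin{equation}\label{mono}
\frac{d}{d\sigma}f(\mu)=2|\mu|^2|R_u|^2\ge0 .
\end{equation}

\smallskip\noindent\emph{The case $f(u)>0$.}
We use the Lyapunov function of B\"ohm and Lafuente \cite{BL}. We derive the properties that we need from Kempf's construction of an optimal filtration \cite{Ke}.

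Consider bases $(X_i)$ with real weights $(b_i)$ such that $c_{ij}^k=0$ whenever $b_k<b_i+b_j$. Equivalently, the spaces $F_s=\operatorname{span}\{X_i:b_i\ge s\}$ satisfy $[F_s,F_t]\subset F_{s+t}$. For a given basis, the allowed weights form a closed convex cone, and only finitely many cones occur. So $\sum(1-b_i)^2$ attains a minimum $z$, and $z>0$ because $u\ne0$.

Any two filtrations have a common adapted basis. By strict convexity, the minimizing filtration is therefore unique. Hence it is invariant under automorphisms, and each $F_s$ is an ideal. This implies that the weights $\max(b_i,0)$ are also allowed, so that $b_i\ge0$ by minimality. Comparing $b$ with its multiples gives $\sum b_i(1-b_i)=0$, that is, $z=\sum(1-b_i)$.

Order the basis so that $b_1\ge\dots\ge b_n$. Given a metric $g$ with $f(g)>0$, let $l_i$ be the length of the component of $X_i$ orthogonal to $X_1,\dots,X_{i-1}$, and put
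$$L(g)=\tfrac12\log f(g)+\frac1z\sum_i(1-b_i)\log l_i .$$
This function is scale invariant, since $z=\sum(1-b_i)$.

It is also invariant under every automorphism $\varphi$. To see this, grade the Lie algebra by the logarithms $d$ of the moduli of the eigenvalues of $\varphi$, using generalized eigenspaces. The $F_s$ are graded, so some adapted basis consists of homogeneous vectors, of degrees $d_i$. Computing the determinants of $\varphi$ on the $F_s$ gives $L(\varphi^*g)-L(g)=z^{-1}\sum(1-b_i)d_i$. The weights $b+td$ are allowed for all real $t$, so this sum vanishes by minimality.

Let $A=\diag(b_i)$ in the Gram--Schmidt basis $(e_i)$ of $g$, which is again adapted to the filtration. If $b_i>0$, then $\ad e_i$ is nilpotent and $B_{ii}=0$. Hence
$$\la R_\mu,A\ra=\tfrac14\sum(b_k-b_i-b_j)(\mu_{ij}^k)^2\ge0,$$
with equality exactly when $A$ is a derivation. Along (\ref{flow}) we have $(\log l_i)'=\la Re_i,e_i\ra$. With $R$ and $f$ evaluated at $u(\sigma)$, this gives
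$$L'=\frac{|R|^2}{f}-\frac{\la R,A\ra+f}{z}
=\frac1f\Big|R-\frac fz(A-I)\Big|^2+\frac{\la R,A\ra}{z}\ge0 .$$

Now let $u(\sigma_j)\to u$ with $\sigma_j\to\infty$. Orbits of real algebraic groups are embedded submanifolds, so $u(\sigma_j)=p_j\cdot u$ with $p_j\to I$. Then $g_{h(\sigma_j)}$ and $g_{p_j}$ differ by a scaling and an automorphism, and $L(g_{h(\sigma_j)})\to L(g_I)$. So $L$ is constant for $\sigma\ge0$. Consequently $A$ is a derivation and (\ref{sol}) holds. It follows that $\pi(R_u)u=(f/z)u$, and $u$ is an equilibrium.

\smallskip\noindent\emph{The case $f(u)=0$.}
If $R_u\ne0$, then $f(u(1))>0$ by (\ref{mono}). The point $u(1)$ is recurrent, hence an equilibrium, which is absurd. So $R_u=0$ and $u$ is an equilibrium.

\smallskip\noindent\emph{The case $f(u)<0$.}
We use the following known result. If a homogeneous Ricci flow has finite extinction time $T$ and $t_j\uparrow T$, then a subsequence of $g(t_j)/(T-t_j)$ converges in the pointed smooth topology to a space which is locally the product of a positive Einstein manifold and a (possibly trivial) flat factor. Indeed, the singularity is of Type I \cite{Bo}, its blow-ups are non-flat gradient shrinking solitons \cite{Na,EMT}, and homogeneous ones have this form \cite{PW}; see also \cite{BLS}.

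Let $g(t)$ be the Ricci flow on the simply connected group of $u$. Its structure constants solve $d\mu/dt=-\pi(R_\mu)\mu$, so $df/dt=-2|R_\mu|^2\le-2f^2/n$. Hence the extinction time $T$ is finite and $|f(\mu)|\le n/(2(T-t))$. The equation for $\mu$ is cubic and its solution blows up at $T$, so $|\mu|^2\ge c/(T-t)$. Thus $\mu/|\mu|$ runs through the whole negative half-orbit of $u$. By recurrence and these two bounds, there are $t_j\uparrow T$ such that $(T-t_j)^{1/2}\mu(t_j)$ tends to a positive multiple of $u$. These are the structure constants of $g(t_j)/(T-t_j)$.

The Ricci eigenvalues and $|\nabla Rc|$ are continuous functions of the structure constants. So $\Ric_u$ is parallel and equals $c'S$, with $c'>0$ and $S$ an orthogonal projection. Since $Rc(H,H)=-|\Sym\ad H|^2$ and $\tr\ad H=|H|^2$, we get $H=0$ and $R=\Ric$. Since the Ricci tensor is parallel, $g(t)=g(0)-2t\,Rc(g(0))$. The negative half-orbit of $u$ is therefore the normalization of the curve $e^{s\pi(S)}u$, $s\le0$. This converges as $s\to-\infty$, because $\pi(S)$ is symmetric. The limit is an equilibrium, and it equals $u$ by recurrence. \qed

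\subsection{The divergence at an equilibrium}

Let $\mu\in V$. For $i<j<k$, write $(\alpha,\beta,\gamma)=(\mu_{jk}^i,\mu_{ki}^j,\mu_{ij}^k)$, and let $\sum'$ denote summation over all such triples.

\begin{lemma}\label{key}
If $R_\mu=\diag(r_1,\dots,r_n)$ with $r_1\ge\dots\ge r_n$, then
$$\tfrac12\Delta f-N(R_\mu)\ \ge\ 2f+2{\sum}'(\alpha^2+2\beta^2+3\gamma^2+\alpha\beta-\beta\gamma)\ \ge\ |\mu|^2 .$$
\end{lemma}

\begin{proof}
Expanding the definition of $f$ gives
\begin{equation}\label{fexp}
f={\sum}'\Big(\tfrac12(\alpha^2+\beta^2+\gamma^2)-\alpha\beta-\beta\gamma-\gamma\alpha\Big)+\sum_{i,k}(\mu_{ki}^i)^2 .
\end{equation}
Under $\diag(e^{s_i})$, the term $\alpha^2$ is multiplied by $e^{2(s_i-s_j-s_k)}$, the terms $\alpha\beta$ and $(\mu_{ki}^i)^2$ are multiplied by $e^{-2s_k}$, and similarly for the others. So the diagonal matrices contribute $4f+4\sum'(\alpha^2+\beta^2+\gamma^2)$ to $\Delta f$.

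Fix $i<j$, let $e_{ij}$ be the elementary matrix, and put $E=\pi(e_{ij})$. The value of (\ref{second}) at $(e_{ij}+e_{ji})/\sqrt2$ is $\frac12|E\mu+E^T\mu|^2+B_{ii}+B_{jj}$. Applying (\ref{first}) to $[e_{ij},e_{ji}]$ gives
$$2(r_i-r_j)=\tfrac12\big(|E^T\mu|^2-|E\mu|^2\big)-B_{ii}+B_{jj}.$$
Subtracting, we obtain
\begin{equation}\label{lap}
\Delta f-2N(R_\mu)=4f+4{\sum}'(\alpha^2+\beta^2+\gamma^2)+\sum_{i<j}q_{ij},
\end{equation}
where $q_{ij}=|E\mu|^2+\la E\mu,E^T\mu\ra+2B_{ii}$.

Let $k,l$ range over the indices other than $i,j$. Up to skew-symmetry, the only components of $E\mu$ which can be nonzero are
\begin{gather*}
(E\mu)_{kl}^i=\mu_{kl}^j,\qquad (E\mu)_{ik}^i=\mu_{ik}^j,\qquad (E\mu)_{ij}^i=\mu_{ij}^j,\\
(E\mu)_{jk}^i=\mu_{jk}^j-\mu_{ik}^i,\qquad (E\mu)_{jk}^j=-\mu_{ik}^j,\qquad (E\mu)_{jk}^l=-\mu_{ik}^l .
\end{gather*}
Those of $E^T\mu$ are obtained by exchanging $i$ and $j$. Hence $\la E\mu,E^T\mu\ra=-4\sum_k\mu_{ik}^j\mu_{jk}^i$. Also,
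$$B_{ii}=(\mu_{ij}^j)^2+2\sum_k\mu_{ij}^k\mu_{ik}^j+\sum_{k,l}\mu_{ik}^l\mu_{il}^k .$$
Adding these expressions gives
\begin{align*}
q_{ij}={}&\sum_{k,l}\Big((\mu_{kl}^j)^2+(\mu_{ik}^l+\mu_{il}^k)^2\Big)+4(\mu_{ij}^j)^2+2\sum_k(\mu_{jk}^j-\mu_{ik}^i)^2\\
&+4\sum_k\mu_{ki}^j\big(\mu_{jk}^i+\mu_{ki}^j-\mu_{ij}^k\big).
\end{align*}
Discard the first line, which is nonnegative. The three pairs in a given triple then contribute
$$4\beta(\alpha+\beta-\gamma)+4\gamma(\alpha+\gamma-\beta)+4\gamma(\beta+\gamma-\alpha)
=4(\beta^2+2\gamma^2+\alpha\beta-\beta\gamma).$$
Together with (\ref{lap}), this is the first inequality. By (\ref{fexp}), the middle term in the lemma equals
$${\sum}'(3\alpha^2+5\beta^2+7\gamma^2-2\alpha\gamma-4\beta\gamma)+2\sum(\mu_{ki}^i)^2 .$$
This is at least $2\sum'(\alpha^2+\beta^2+\gamma^2)+2\sum(\mu_{ki}^i)^2=|\mu|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
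At an equilibrium, $\pi(R)u=au$, so (\ref{first}) gives $|R|^2=af$. If $f<0$, then $a\le0$. If $f=0$, then $R=0$ and $a=0$. In both cases $D\ge1$ by Lemma \ref{key}.

Let $f>0$. Then (\ref{sol}) holds and $a=f/z$. Take any orthonormal basis in which $A=\diag(b_i)$ with $b_1\ge\dots\ge b_n\ge0$. Lemma \ref{key} gives
\begin{equation}\label{Dlow}
D\ge2f\Big(1-\frac1z\Big)+2{\sum}'(\alpha^2+2\beta^2+3\gamma^2+\alpha\beta-\beta\gamma),
\end{equation}
and the quadratic form in $(\alpha,\beta,\gamma)$ is positive definite.

Suppose that $b_n=0$. Then $z=\sum(1-b_i)^2\ge1$, so $D\ge0$. If $D=0$, then $b_1=\dots=b_{n-1}=1$, and $e_n^\perp$ is an abelian ideal because $A$ is a derivation. Moreover, all the $\alpha,\beta,\gamma$ vanish, whichever orthonormal basis of $e_n^\perp$ is used. So $\ad e_n$ is scalar on $e_n^\perp$, and $u\in\cK$.

Suppose that $b_n>0$. If $u_{jk}^i\ne0$, then $b_i=b_j+b_k$, so $i<j$ and $i<k$. Thus only the $\alpha$'s can be nonzero. By (\ref{fexp}) and (\ref{first}), $f=\frac12\sum'\alpha^2$ and the diagonal matrix $R$ equals $\frac12\sum'\alpha^2(e_{ii}-e_{jj}-e_{kk})$. So $R/f$ is a convex combination of distinct matrices of squared norm $3$. Hence $1/z=|R/f|^2\le3$, with equality only if a single $\alpha$ is nonzero, that is, only if $u\in\cH$. Since (\ref{Dlow}) now reads $D\ge2f(3-1/z)$, the proof is complete.
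\end{proof}

\subsection{The volume estimate}

\begin{proof}[Proof of Theorem \ref{vol}]
\emph{Step 1: for $\sigma\ge0$, the orbits issued from $\mathcal C$ stay uniformly away from $\cK$.}
We may assume that some metrics on $\g$ have $u$ arbitrarily close to $\cK$. Then some $\ad y$ has the simple eigenvalue $0$ and all its other eigenvalues within $1/4$ of $1$. No sum of two of the latter is an eigenvalue, so their generalized eigenspaces span an abelian ideal $W$ of codimension one.

Given a metric, let $e$ be a unit normal to $W$ and $Z=\ad e|_W$. The map equal to $-1$ on $W$ and fixing $e$ is an isometric automorphism, so $R_\mu$ preserves $W$. From $f=\frac12|Z|^2+\frac12\tr Z^2$ we get $R_\mu|_W=\frac12[Z,Z^T]$. The flow is then (compare \cite{Ar})
$$|\mu|^2Z'=\tfrac12[[Z,Z^T],Z]-\la R_\mu e,e\ra Z .$$
Since $\la[[Z,Z^T],Z],Z\ra=|[Z,Z^T]|^2$, the ratio $(\tr Z)^2/|Z|^2=2|H_u|^2$ does not increase. Its maximum on $\mathcal C$ is less than $n-1$, because $\g$ is not special and so $Z$ is never scalar. On $\cK$ we have $2|H_u|^2=n-1$. This proves the claim.

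\emph{Step 2: there are $\delta,C>0$ such that}
\begin{equation}\label{avg}
\int_0^\sigma D(u(s))\,ds\ge2\delta\sigma-C\qquad\text{for all }\sigma\ge0,\ g\in\mathcal C_\sigma .
\end{equation}
By Step 1, these orbit segments lie in a fixed compact subset of $\cL\setminus(\cH\cup\cK)$. If (\ref{avg}) failed, a weak limit of time averages over longer and longer segments would be an invariant probability measure on this set for which $D$ has nonpositive integral. By Poincar\'e recurrence and Proposition \ref{rec}, this measure would be carried by equilibria. This contradicts Proposition \ref{pos}.

\emph{Step 3: comparison of volumes.}
Let $e^{s_1}\ge\dots\ge e^{s_n}$ be the singular values of $h$, and put
$$\rho(h)=\sum_{i<j}(s_i-s_j)=2\sum_{k=1}^{n-1}\log\|\Lambda^kh\|-(n-1)\log|\det h| .$$
The second expression shows that $\rho(hh')\le\rho(h)+\rho(h')$. For symmetric $S$, $\rho(I+tS+o(t))=tN(S)+o(t)$ as $t\downarrow0$. So, along (\ref{flow}) and starting from $\mathcal C$,
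$$\rho(h(\sigma))\le C+\mathcal N,\qquad \mathcal N:=\int_0^\sigma N(R_{u(s)})\,ds .$$
Also $\mathcal N\le C\sigma$ and $|s_i|\le C(1+\sigma)$.

In polar coordinates, the volume density of $\cM$ is a constant multiple of $\prod_{i<j}\sinh(s_i-s_j)\le e^{\rho}$ \cite[Ch.~I, \S5]{Hel}. For an integer $j$, let $\mathcal C_{\sigma,j}$ be the part of $\mathcal C_\sigma$ where $j\le\mathcal N<j+1$. Its image under the time $\sigma$ map of $Y$ has volume at most $C(1+\sigma)^ne^j$. On the other hand, by (\ref{div}) and (\ref{avg}), the Jacobian of this map on $\mathcal C_{\sigma,j}$ is
$$\exp\Big(\mathcal N+\int_0^\sigma D\,ds\Big)\ge e^{j+2\delta\sigma-C}.$$
So $\mathcal C_{\sigma,j}$ has volume at most $C(1+\sigma)^ne^{-2\delta\sigma}$. Summing over $0\le j\le C\sigma$ gives the theorem.
\end{proof}

\subsection{The dimension of the exceptional set}

We combine Theorem \ref{vol} with Yomdin's reparametrization method \cite{Yo,Gr}. It rests on the following form of the Yomdin--Gromov algebraic lemma, applied to the graph of a polynomial map. The cellular charts of \cite{BN} are injective.

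\begin{lemma}[\cite{Gr,BN}]\label{YG}
Given $r\ge2$, there is $C_1=C_1(r,n)$ with the following property. Let $l\le m$, let $P:\R^l\to V$ be a polynomial map of degree at most $r$, and let $Q$ be a product of $l$ subintervals of $[0,1]$. Then $Q\cap\{|P|\le2\}$ is the union of the images of at most $C_1$ injective $C^r$ maps $\vartheta:(0,1)^{l'}\to Q$, $0\le l'\le l$, such that the derivatives of orders $1,\dots,r$ of $\vartheta$ and of $P\circ\vartheta$ have norm at most $C_1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $\mathcal C\subset\cM\subset\R^m$ be a closed cube. It suffices to bound the dimension of $\mathcal E=\mathcal C\setminus\cU$. Let $\delta$ be given by Theorem \ref{vol} with $\epsilon=\epsilon_0/2$, and let $\upsilon:\mathcal C\to\cL$ be the smooth map $g\mapsto u$ given by the choice $h=g^{1/2}$. Cut off the vector field in the second equation of (\ref{flow}) outside a large ball of $V$. Its flow $\phi_\sigma$ satisfies $\|d\phi_\sigma\|\le e^{\kappa\sigma}$ for some $\kappa>0$ and all $\sigma\ge0$.

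Fix $r\ge2$ and $T>0$. Choose $\xi>0$ so small that $3\xi e^{\kappa T}\le\epsilon_0/2$ and that the derivatives of orders $1,\dots,r$ of $v\mapsto\xi^{-1}\phi_T(\xi v)$ are bounded by $e^{\kappa T}$. For $y\in\cL$, put
$$B_k(y,\xi)=\{g\in\mathcal C:|\phi_{jT}\upsilon(g)-\phi_{jT}y|\le\xi\ \text{ for }0\le j\le k\}.$$

\emph{Claim.} The set $B_k(y,\xi)$ is covered by the images of at most $C(C_2e^{\kappa Tm/r})^k$ injective $1$-Lipschitz $C^r$ maps $\psi:(0,1)^l\to B_k(y,3\xi)$, $l\le m$, for which the derivatives of orders $1,\dots,r$ of $\xi^{-1}\phi_{kT}\upsilon\psi$ are bounded by $C_3$. Here $C_2,C_3$ depend only on $r,n$, and $C$ is independent of $k,y$.

To pass from $k$ to $k+1$, take one such $\psi$ and set
$$F=\xi^{-1}\big(\phi_{(k+1)T}\upsilon\psi-\phi_{(k+1)T}y\big).$$
By the chain rule, $\|d^rF\|\le C(r,n)e^{\kappa T}$. Cut $(0,1)^l$ into $p^l$ equal cubes and rescale each to unit size. We can choose $C_1\le p\le C(r,n)e^{\kappa T/r}$ so that, on each rescaled cube, $F$ is within $1$ in the $C^r$ norm of its Taylor polynomial $P$ of degree $r-1$. Then
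$$\{|F|\le1\}\subset\{|P|\le2\}\subset\{|F|\le3\}.$$
The new maps are the compositions of $\psi$ with the rescalings and with the maps $\vartheta$ of Lemma \ref{YG}. They are $1$-Lipschitz because $p\ge C_1$. The derivatives of $F\circ\vartheta=P\circ\vartheta+(F-P)\circ\vartheta$ are bounded in terms of $C_1$ and $r$ alone, and we take this bound as $C_3$. The case $k=0$ follows from the same construction, applied to affine parametrizations of the open faces of $\mathcal C$ of all dimensions, with $p$ depending on $\xi$ and $\mathcal C$. The claim is proved.

By Proposition \ref{rec} and Poincar\'e recurrence, every invariant probability measure of $\phi_T|_{\cL}$ is carried by fixed points. By the variational principle, $\phi_T|_{\cL}$ has zero topological entropy. Taking maximal separated subsets of $\upsilon(\mathcal E)$, we see that $\mathcal E$ is covered by at most $Ce^k$ sets $B_k(y,\xi)$ with $y\in\upsilon(\mathcal E)$.

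The orbit of such a point $y$ stays at distance at least $\epsilon_0$ from $\cH$, so $B_k(y,3\xi)\subset\mathcal C_{kT}$. By Theorem \ref{vol}, this set contains no Euclidean ball of radius $\eta_k=Ce^{-\delta kT/m}$, for suitable $C$. Let $\psi$ be one of the maps in the claim, extended continuously to the closed cube. If $l=m$, then $\psi((0,1)^m)$ is open by invariance of domain, and its boundary lies in $\psi(\partial[0,1]^m)$. So each of its points is within $\eta_k$ of $\psi(\partial[0,1]^m)$. Since $\psi$ is $1$-Lipschitz, its image is covered, for large $k$, by $C\eta_k^{1-m}$ balls of radius $2\eta_k$. The same is clearly true if $l<m$.

Altogether, $\mathcal E$ is covered by $C(eC_2e^{\kappa Tm/r})^k\eta_k^{1-m}$ balls of radius $2\eta_k$. Letting $k\to\infty$ gives
$$\dim\mathcal E\le m-1+\frac m\delta\Big(\frac{\kappa m}{r}+\frac{\log(eC_2)}{T}\Big).$$
Now let $T\to\infty$, and then $r\to\infty$.
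\end{proof}

\begin{rema}\label{xcf}
In \cite{CGS} the cross curvature flow $\partial_tg=-2h$ is treated as well. Here $h_{ii}=k_jk_l$, where $k_1,k_2,k_3$ are the principal sectional curvatures. For this flow, generic convergence to $\cH$ fails on some non-unimodular groups. Let $\g=\R\ltimes W$, with $\R$ acting on $W=\R^2$ by $\diag(1,2)$. In the notation of Step 1 above, $K(W)=-\det\Sym Z$ is a principal sectional curvature, and its sign depends only on $g|_W$. Where it vanishes, $h|_W=0$ and $g|_W$ does not move. So the nonempty open set $\{K(W)<0\}$ is invariant. But if $u$ is close to $\cH$, then $Z/|Z|$ is close to a nilpotent matrix, and $K(W)>0$.
\end{rema}

\end{document}
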